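\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\textup{supp}\,}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{\textbf{Two-Term Asymptotics for Riesz Polarization and Connections with Reverse Triangle Inequalities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the second term in the asymptotics of maximal Riesz polarization for all exponents $0<s<d$, on spheres and on a large class of $d$-dimensional sets that may have boundaries and corners. Its coefficient is a universal constant, defined by an extremal problem for periodic configurations, times the integral of a power of the equilibrium density. We also prove that the corresponding limit exists for products of distances on the two-sphere, and locate it between $1.2864$ and $1.3161$. The main tool is a method of making a configuration periodic while preserving a pointwise lower bound for its potential.
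\end{abstract}

\section{\textmd{Introduction: Products of Distances and Sums of Riesz Kernels}}

For $m$ points $x_j$ on the unit circle, the product $\prod_j|x-x_j|$ has geometric mean $1$, while its maximum on the circle is at least $2$. The factor $2$ is the exact price of replacing the equilibrium measure by point masses. On the sphere $S^2$ the geometric mean is $(2/\sqrt e)^m$, and Wagner \cite{wag1} proved that
\begin{equation}\label{eq:Omega}
\Omega_m:=\left(\frac{\sqrt e}{2}\right)^m\min_{x_1,\dots,x_m\in S^2}\ \max_{x\in S^2}\ \prod_{j=1}^m|x-x_j|
\end{equation}
stays between two constants greater than $1$.

The same question for Riesz kernels is the polarization problem. For a compact set $E\subset\R^N$ and $s>0$, let
\[
M_m^s(E):=\max_{x_1,\dots,x_m\in E}\ \min_{x\in E}\ \sum_{j=1}^m|x-x_j|^{-s}.
\]
These quantities go back to Ohtsuka \cite{oht}, and Erd\'elyi and Saff \cite{es} estimated them in higher dimensions. Pritsker, Saff and Wise \cite{psw} showed that they govern the best constants in reverse triangle inequalities for potentials of point masses.

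Suppose that $E$ has dimension $d$. The leading term of $M^s_m(E)$ was found by Borodachov and Bosuwan \cite{bb} for $s=d$, and by Borodachov, Hardin, Reznikov and Saff \cite{bhrs} for $s>d$. For $s<d$ and the sets considered here, the leading term is $mW$, where $W$ is the minimum energy of $E$; see \cite[Proposition 3.1]{psw}. It depends only on the continuous problem. The arrangement of the points first affects the next term.

That term is known on the circle, because Hardin, Kendall and Saff \cite{hks} proved that equally spaced points are optimal. On $S^d$, Bilyk, Mastrianni, Matzke and Steinerberger \cite{bmms} established its order,
\[
c\,m^{s/d}\le mW-M_m^s(S^d)\le C\,m^{s/d},\qquad 0<s<d.
\]
Related estimates appear in \cite{wag2} and in the recent paper \cite{bkms}. To our knowledge, the existence of a limit has not been proved for any sphere of dimension $d\ge2$. We prove the formula
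\begin{equation}\label{eq:intro}
M_m^s(E)=mW-\kappa_{s,d}\,m^{s/d}\int_E\rho^{1+s/d}\,d\cH^d+o(m^{s/d}),\qquad 0<s<d,
\end{equation}
for spheres and many other sets. Here $\rho$ is the equilibrium density, and $\kappa_{s,d}$ does not depend on $E$. This is the long range counterpart of the theorem in \cite{bhrs}.

For minimal energy, second terms have been obtained by blowing up and screening; see Sandier and Serfaty \cite{ss}, Petrache and Serfaty \cite{ps} for $d-2\le s<d$, and B\'etermin and Sandier \cite{bs}. We borrow the plan of blowing up from this work. Screening, however, controls errors in the mean square, whereas one bad point spoils a minimum. Moreover, optimal polarization supplies only an $L^1$ bound for the potential. We overcome this by using an average of the configuration itself to dominate the errors made in cutting it off.

Section 2 contains the precise form of \eqref{eq:intro}, which is Theorem \ref{thm:main}, together with examples. In Section 3 we apply it to reverse triangle inequalities, and show that the numbers \eqref{eq:Omega} converge. All proofs are collected in Section 4. We do not evaluate the constants for $d\geq2$.

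\section{\textmd{Riesz Polarization and Periodic Configurations}}

Throughout, $N\ge2$ and $d\le N$ are positive integers, and
\[
0<s<d,\qquad \beta:=d-s,\qquad p:=s/d,\qquad K(x):=|x|^{-s},\qquad U^\lambda:=K*\lambda .
\]
A \emph{configuration} is a locally finite set of points, with repetitions allowed. We identify it with its counting measure, and identify a function on $\R^d$ with the measure having that density.

Let $\cL$ be the constant multiple of $(-\Delta)^{\beta/2}$ on $\R^d$ for which $\cL K=\delta_0$. If a signed measure $X$ on $\R^d$ is periodic with respect to a lattice and has mean density $\varrho$, we write $V^X$ for the periodic solution of
\[
\cL V^X=X-\varrho
\]
with mean value zero. For a configuration, this is the potential of $X$ in a neutralizing background. It is smooth off $X$ and tends to $+\infty$ at the points of $X$. Put $\kappa(X):=-\min V^X$ and
\begin{equation}\label{eq:kappa}
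\kappa_{s,d}:=\inf\{\kappa(X):\ X\text{ is a periodic configuration of density $1$ in }\R^d\}.
\end{equation}
By scaling, $\kappa(X)\ge\kappa_{s,d}\,\varrho^{p}$ for periodic configurations of density $\varrho$.

For a compact set $E\subset\R^N$, let $\cH$ be the $d$-dimensional Hausdorff measure on $E$, normalized to agree with Lebesgue measure on $\R^d$. Let $\mu$ be the equilibrium measure, that is, the unique unit measure on $E$ minimizing $\int U^\mu d\mu$, and let $W$ be this minimum. We call $E$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(a)] There are $c,C>0$ with $cr^d\le\cH(B(x,r))\le Cr^d$ for $x\in E$ and $0<r\le1$.
\item[(b)] A relatively open subset $E^\circ\subset E$ of full measure $\cH$ is an embedded $C^\infty$ submanifold of dimension $d$.
\item[(c)] $\supp\mu=E$, and $\mu$ has a density $\rho$ with respect to $\cH$.
\item[(d)] Either $s\ge N-2$, or $\rho$ is bounded.
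\end{enumerate}
The first alternative in (d) is the range $0<\alpha\le2$ of \cite{psw}, where $\alpha=N-s$.

\begin{thm}\label{thm:main}
We have $0<\kappa_{s,d}<\infty$. For every admissible set $E$,
\begin{equation}\label{eq:main}
\lim_{m\to\infty}\frac{mW-M_m^s(E)}{m^{s/d}}=\kappa_{s,d}\int_E\rho^{1+s/d}\,d\cH ,
\end{equation}
whether the integral is finite or infinite.
\end{thm}

\begin{cor}\label{cor:closed}
Let $E$ be a compact $C^\infty$ submanifold of dimension $d$ without boundary, and suppose that $\supp\mu=E$. Then \eqref{eq:main} holds with a finite positive limit. The condition on the support is automatic if $s>N-2$, or if a group of isometries of $\R^N$ acts transitively on $E$.
\end{cor}

\begin{ex}[Spheres]\label{ex:sphere}
For all $0<s<d$,
\[
M_m^s(S^d)=mW-\kappa_{s,d}\left(\frac{m}{\cH(S^d)}\right)^{s/d}+o(m^{s/d}).
\]
On the circle, the second term is known to be $2(2^s-1)\zeta(s)(m/2\pi)^s$; see \cite{hks,bmms}. Hence
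\[
\kappa_{s,1}=-2(2^s-1)\zeta(s),
\]
and \eqref{eq:main} has an explicit constant for every admissible curve.
\end{ex}

\begin{ex}[The segment]
Let $E=[-1,1]\subset\R^2$ and $0<s<1$. By \cite{lan}, $\rho(x)=c_s(1-x^2)^{(s-1)/2}$ with $c_s=\Gamma(1+\frac s2)/(\sqrt\pi\,\Gamma(\frac{1+s}2))$. We obtain an analogue for Riesz kernels of the formula for the norm of the Chebyshev polynomial:
\[
M_m^s([-1,1])=mW+2(2^s-1)\zeta(s)\,\frac{c_s^{1+s}}{c_{s^2}}\,m^s+o(m^s).
\]
\end{ex}

\begin{ex}[The unit ball]
Let $E=B^N$ and $N-2<s<N$. Then $\rho$ is a multiple of $(1-|x|^2)^{-(N-s)/2}$; see \cite[p.~163]{lan}. The integral in \eqref{eq:main} converges exactly when $N^2-s^2<2N$. Thus the second term has order $m^{s/N}$ if and only if
\[
s>\sqrt{N(N-2)}.
\]
For $N-2<s\le\sqrt{N(N-2)}$ it is of strictly larger order.
\end{ex}

\begin{ex}[Newtonian conductors]
Let $N\ge3$ and $s=N-2$. Let $E$ be the boundary of a bounded Lipschitz domain with connected exterior, and suppose that $E$ is smooth off a closed set of zero area. The surface of a convex polyhedron is an example. Here $\mu$ is the normalized harmonic measure at infinity, and $\rho\in L^2(\cH)$ by Dahlberg's theorem \cite{dah}. Hence \eqref{eq:main} holds with $d=N-1$ and a finite limit.
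\end{ex}

Let $\mathsf A$ be the hexagonal lattice of density $1$. Baernstein \cite{bae} proved that the heat kernel of $\R^2/\mathsf A$ is minimal, at every time, at the centers of the lattice triangles. It follows that
\[
\kappa_{s,2}\le\kappa(\mathsf A)=-\tfrac12(3^{s/2}-1)\,\zeta_{\mathsf A}(s),
\]
where $\zeta_{\mathsf A}$ is the analytic continuation of $\sum_{z\in\mathsf A\setminus\{0\}}|z|^{-s}$. Equality would extend to $s<2$ the conjecture made in \cite{bhrs} for $s>2$. We do not prove it.

\section{\textmd{Connections to Reverse Triangle Inequalities}}

Let $d_E(x)=\max_{y\in E}|x-y|$ and $\alpha=N-s$. Following \cite{psw}, let $C_E^\delta(\alpha,m)$ be the largest constant for which
\[
\frac1m\sum_{j=1}^m\min_{x\in E}|x-x_j|^{-s}\ \ge\ C_E^\delta(\alpha,m)+\frac1m\min_{x\in E}\sum_{j=1}^m|x-x_j|^{-s}
\]
whenever $x_1,\dots,x_m\in E$, and let $C_E(\alpha)=\int d_E^{-s}d\mu-W$. If $d_E$ is constant on $E$, then $C_E^\delta(\alpha,m)-C_E(\alpha)=W-M_m^s(E)/m$. Theorem \ref{thm:main} therefore gives the following.

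\begin{cor}
If $E$ is admissible and $d_E$ is constant on $E$, then
\[
\lim_{m\to\infty}m^{1-s/d}\left(C_E^\delta(\alpha,m)-C_E(\alpha)\right)=\kappa_{s,d}\int_E\rho^{1+s/d}\,d\cH .
\]
\end{cor}

For $E=S^{N-1}$ and $1<\alpha<N$, this is the exact rate of convergence in \cite[Proposition 3.3]{psw}.

The reverse triangle inequalities originate in inequalities for products of polynomials, which correspond to the logarithmic kernel. Our proof of Theorem \ref{thm:main} needs $s>0$. On $S^2$, complex analysis provides a substitute.

\begin{thm}\label{thm:log}
The numbers \eqref{eq:Omega} converge to a limit $\Omega$, and
\[
1.2864\ldots=\exp\frac{5\pi}{36\sqrt3}\ \le\ \Omega\ \le\ 3^{1/4}=1.3160\ldots
\]
\end{thm}

For linear forms $\ell_j$ on $\C^2$ and sup norms over the unit ball, the best constant in
\[
\|\ell_1\|\cdots\|\ell_m\|\le c_m(\C^2)\,\|\ell_1\cdots\ell_m\|
\]
equals $e^{m/2}/\Omega_m$; see Anagnostopoulos and R\'ev\'esz \cite{ar}. Hence $c_m(\C^2)\sim e^{m/2}/\Omega$.

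\section{\textmd{Proofs}}

We decompose the kernel into scales in the manner of Fefferman and de la Llave \cite{fdl}. Fix a smooth radial positive definite function $\phi$ on $\R^N$ that is positive for $|x|<1$ and vanishes elsewhere. The convolution square of a suitable bump will do. Write $\phi_b(x)=\phi(x/b)$, and normalize $\phi$ so that $K=\int_0^\infty\phi_b\,b^{-s-1}db$. Put
\[
K_a:=\int_a^\infty\phi_b\,b^{-s-1}\,db,\qquad S_a:=K-K_a .
\]
Then $K_a$ is smooth and $0\le K_a\le Ca^{-s}$. The kernel $S_a$ is nonnegative and radially decreasing, vanishes for $|x|\ge a$, and satisfies $S_a\ge cK$ for $|x|\le a/2$. We use the same kernels on $\R^d\subset\R^N$, where $\int S_a=Ca^\beta$. For a periodic measure $X$ of density $\varrho$, a comparison of Fourier coefficients gives
\begin{equation}\label{eq:split}
V^X=S_a*(X-\varrho)+V_a^X,\qquad V_a^X:=\int_a^\infty\phi_b*(X-\varrho)\,b^{-s-1}\,db,
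\end{equation}
and $V_a^X\to0$ uniformly as $a\to\infty$.

We also use a classical identity; see \cite{lieb2}. In $\R^n$ with $n>s$, the probability density $\eta_a(x)=c\,a^{n-s}(a^2+|x|^2)^{s/2-n}$ satisfies
\begin{equation}\label{eq:bubble}
K*\eta_a=(a^2+|x|^2)^{-s/2}.
\end{equation}
We take $n=d$, except in Lemma \ref{lem:scale}. Finally, $B_r$ is the open ball of radius $r$ about $0$, and $Q_L=[-L/2,L/2]^d$.

The first lemma replaces a measure by unit masses, with bounded error at all scales at once. Its proof is a dyadic form of the rounding method of Beck and Fiala \cite{bf}.

\begin{lem}\label{lem:round}
Let $\tau$ be a positive measure in $\R^N$ with compact support and integer mass. There is a configuration $\nu\subset\supp\tau$ of the same mass such that
\[
\left|\int f\,d(\nu-\tau)\right|\le C_N\left(\|f\|_\infty+a^{N+1}\|\nabla^{N+1}f\|_\infty\right)
\]
for every $a>0$ and every smooth $f$ supported in a ball of radius $a$.
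\end{lem}

\begin{proof}
By weak$^*$ approximation and compactness, we may assume that $\tau$ has finite support. Enclose it in a half-open cube. Let $D$ be the dimension of the space of polynomials of degree at most $N$. Start with a generation of dyadic subcubes that separates the atoms, and work upward one generation at a time.

If a cube contains more than $D$ atoms of noninteger weight, some nonzero perturbation of these weights annihilates all polynomials of degree at most $N$. Move along it until one more weight becomes an integer. Repeat until at most $D$ noninteger weights remain in the cube. Integer weights are never changed, so each weight stays between the same two consecutive integers. The total change made in one cube has variation at most $2^ND$. After the largest cube has been treated, round the remaining weights up or down so as to keep their sum. This defines $\nu$.

Let $\ell$ be the largest side not exceeding $a$ among the dyadic subcubes, and let $\tau_\ell$ be the measure obtained after the cubes of side $\ell$ have been treated. The difference $\nu-\tau_\ell$ has at most $D$ atoms in each such cube, each of modulus at most $1$. Hence $|\int f\,d(\nu-\tau_\ell)|\le C\|f\|_\infty$. At most $C(a/\ell')^N$ cubes of side $\ell'\le\ell$ meet the support of $f$. By Taylor's formula, each contributes at most $C(\ell')^{N+1}\|\nabla^{N+1}f\|_\infty$ to $\int f\,d(\tau_\ell-\tau)$. Summing over $\ell'$ finishes the proof.
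\end{proof}

\begin{lem}\label{lem:chart}
Assume (a), (b) and $\supp\mu=E$. Then $U^\mu=W$ everywhere on $E$, and $\mu$ has a smooth density on $E^\circ$.

Let $\Phi$ be a smooth chart of $E^\circ$, defined near $0\in\R^d$, with $D\Phi(0)$ isometric. For a signed measure $\lambda$ on $E$, let $\tilde\lambda$ be its image under $\Phi^{-1}$. There are operators $P$ and $T$ such that, in a fixed neighborhood of $0$,
\begin{equation}\label{eq:param}
\tilde\lambda=P(U^\lambda\circ\Phi)+T\lambda .
\end{equation}
Here $T$ has a kernel $T(u,y)$ that is jointly continuous together with all its derivatives in $u$. If $f\in C_c^\infty(\R^d)$ and $f_r=f(\cdot/r)$, then for small $r$ the functions $P^tf_r$ are supported in a fixed compact subset of the chart, and
\begin{equation}\label{eq:symbol}
|r^\beta(P^tf_r)(ru)|\le C_f(1+|u|)^{-d-\beta},\qquad r^\beta(P^tf_r)(ru)\to\cL f(u)
\end{equation}
locally uniformly as $r\to0$.
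\end{lem}

\begin{proof}
It is classical \cite[Chapter 2]{lan} that $U^\mu\le W$ on $\supp\mu$ and $U^\mu\ge W$ quasi-everywhere on $E$. Since $\cH$ has a bounded potential, $U^\mu=W$ holds $\cH$-almost everywhere. By (a), the average of $|\cdot-z|^{-s}$ over $E\cap B(y,r)$ is at most $C|y-z|^{-s}$. Dominated convergence as $r\to0$ gives $U^\mu(y)=W$ for every $y\in E$. This is a case of the minimum principle in \cite{rsv}.

The kernel $|\Phi(u)-\Phi(u')|^{-s}$ has an expansion in homogeneous functions of $u-u'$, of degrees $-s,1-s,\dots$, with first term $|D\Phi(u)(u-u')|^{-s}$. It therefore defines a classical elliptic pseudodifferential operator of order $-\beta$; see \cite[Chapter 7]{tay} for this calculus. Let $P$ be a parametrix whose kernel is supported close to the diagonal. Split $\lambda$ by a cutoff that equals $1$ near $\Phi(0)$. The distant part has a smooth potential near $\Phi(0)$, so \eqref{eq:param} follows. With $\lambda=\mu$ it shows that $\mu$ has a smooth density.

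The transpose $P^t$ has order $\beta$, and its principal symbol at $u=0$ is the symbol of $\cL$. If $\mathsf p$ is its full symbol, then $r^\beta\mathsf p(ru,\xi/r)$ is $O((1+|\xi|)^\beta)$ and tends to the symbol of $\cL$. This gives the convergence in \eqref{eq:symbol}. The bound for large $u$ holds because the kernel of $P^t$ is $O(|u-u'|^{-d-\beta})$.
\end{proof}

The next lemma is the main step. It shows that no configuration, however irregular, does better than the periodic ones.

\begin{lem}\label{lem:period}
For all $\Lambda,\eps>0$ there is $L_0$ with the following property. Let $L\ge L_0$, let $X$ be a configuration in $\R^d$, and let $w$ be a positive measure such that
\[
w(B_r)\le\Lambda r^d\quad(r\ge L),\qquad \int f\,d(X-1)=\int\cL f\,dw\quad(f\in C_c^\infty(\R^d)).
\]
Then $w(Q_L)\ge(\kappa_{s,d}-\eps)L^d$ and $w(B_L)\ge(\kappa_{s,d}-\eps)|B_L|$.
\end{lem}

\begin{proof}
The assertion for balls follows from that for cubes. Indeed, nearly all of $B_1$ can be filled with finitely many disjoint cubes. After dilation by $L$, the hypotheses hold at the center of each cube with a larger $\Lambda$. We therefore consider $Q_L$, and write $Y=X-1$.

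\medskip\noindent\emph{Step 1: kernel estimates.}
Call a smooth $f$ an \emph{$a$-bump} if it is supported in $\overline{B_a}$ and $|\nabla^jf|\le a^{-s-j}$ for $j\le2d+2$. The kernel of $\cL$ is $O(|x|^{-d-\beta})$, so scaling gives
\begin{equation}\label{eq:bump}
|\cL f|\le C\eta_a,\qquad\text{and hence}\qquad |f*Y|\le C\eta_a*w.
\end{equation}
For $a\ge L$ we have $\int\eta_a\,dw\le C\Lambda$. In particular $X(B_r)=O(r^d)$ as $r\to\infty$, which justifies the convolutions below. Directly from the definition,
\begin{equation}\label{eq:eta}
(a/b)^d\eta_a\le\eta_b\le(b/a)^\beta\eta_a,\qquad \eta_a*\eta_b\le C\eta_b\qquad(a\le b).
\end{equation}
The function $\eta_a$ is a sum of $b$-bumps, $b=a,2a,4a,\dots$, with coefficients $O(a^\beta b^{-2\beta})$. Thus $|\cL\eta_a|\le Ca^{-\beta}\eta_a$.

Let $\theta_a:=\cL K_a=\delta_0-\cL S_a=a^{-d}\theta_1(\cdot/a)$. The Fourier transform of $\theta_1$ decays rapidly, and $S_1$ has compact support. Hence $\theta_1$ is smooth, $|\nabla^j\theta_1|\le C_j\eta_1$, and $\int\theta_1=1$. Moreover,
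\begin{equation}\label{eq:thetaeta}
\theta_R*\eta_a=\eta_a-S_R*\cL\eta_a\ge\left(1-C(R/a)^\beta\right)\eta_a,\qquad a\ge R.
\end{equation}

We also need a smooth kernel just below $K$. Let $0\le\zeta_0\le1$ be smooth, supported in $B_1$ and equal to $1$ on $B_{1/2}$. For $0<t<1$, put
\[
H:=K-\zeta_0\,(K-K*\eta_t).
\]
By \eqref{eq:bubble}, $H$ is smooth, $K*\eta_t\le H\le K$, and $\int(K-H)\to0$ as $t\to0$. Also, $H-K*\eta_t$ is a sum of $a$-bumps, $a=1,2,4,\dots$, with coefficients $O(t^2a^{-2})$. Since $\cL(K*\eta_t)=\eta_t\ge0$,
\begin{equation}\label{eq:LH}
\cL H\ge-Ct^2\int_1^\infty\eta_a\,a^{-3}\,da .
\end{equation}

\medskip\noindent\emph{Step 2: choice of parameters.}
Assume $\eps<1$. Constants $C$ may now depend on $\Lambda$, but not on the following parameters, which are chosen in order.

Take $R\ge1$ so large that $R^{-s}\le\eps$ and $K_R\le2^{-s/2}$. Then $K_R\le H$ for every $t$. Take $R'\ge R$ so that the factor in \eqref{eq:thetaeta} is at least $\frac12$ for $a\ge R'$. Put $\gamma=\eps R^{-\beta}$. For a length $\ell\ge2R'$ to be specified, let
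\[
k:=\gamma\int_{R'}^\infty\eta_a\left(a^{-3}+\ell^{-1}\mathbf 1_{\{a\le\ell\}}\right)da .
\]
By \eqref{eq:eta}--\eqref{eq:LH}, we can fix $t$, independently of $\ell$, so that
\begin{equation}\label{eq:k}
\int k\le2\gamma,\quad k*k\le C\gamma k,\quad\theta_R*k\ge\frac k2,\quad\cL H\ge-\frac k4,\quad\int(K-H)\le\eps .
\end{equation}
We have $\cL(k*w)=k*Y$. Since $\mathbf 1_{B_r}\le Cr^d\eta_r$, \eqref{eq:eta} also gives $(k*w)(B_r)\le C\gamma r^d$ for $r\ge L$.

Let $A\geq1$ be a large constant, depending only on $R$ and $t$, whose role appears in Step 5. Put $\delta=\eps/(4A)$. We use three functions, each a fixed smooth function of $x/L$:
\begin{itemize}
\item a cutoff $0\le\chi\le1$, supported inside $Q_L$ and equal to $1$ on $Q_{(1-\delta)L}$;
\item an $L\Z^d$-periodic function $u\ge0$, of mean at most $C\eps$, equal to $A$ on $Q_L\setminus Q_{(1-2\delta)L}$;
\item the weight $\psi(x)=\exp\big(\sqrt{1+d}-\sqrt{1+|x/L|^2}\big)$, which satisfies $\psi\ge\chi$.
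\end{itemize}
Finally, $\ell=\vartheta L$, where $\vartheta>0$ is fixed small and then $L$ is taken large. Constants $C'$ may depend on all parameters except $\vartheta$ and $L$. Constants in $O(\cdot)$ may also depend on $\vartheta$. None of them depends on $X$ or $w$.

\medskip\noindent\emph{Step 3: cutting off.}
Let $F$ be $H-K_\ell$ or $K_R-K_\ell$, and let $\varphi$ be $\chi$ or $\psi$. The kernel $F$ consists of an integral of $a$-bumps with respect to $C\,da/a$ over part of $[1,\ell]$, and possibly a multiple $C'$ of a $1$-bump. If $f$ is an $a$-bump with $a\le L$, then $y\mapsto f(y)(\varphi(x-y)-\varphi(x))$ is $C'\psi(x)a/L$ times an $a$-bump. By \eqref{eq:bump} and \eqref{eq:eta},
\[
|F*(\varphi Y)-\varphi\,(F*Y)|\le\frac{C'\psi}{L}\left(\eta_1+\int_1^\ell\eta_a\,da\right)*w\le C'\vartheta\,\psi\,(k*w).
\]
The same estimate holds with $(k*Y,k*w)$ in place of $(Y,w)$. Define
\[
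Z:=\chi Y+\psi\,(k*Y),\qquad g:=\chi\,(\theta_\ell*w)+\psi\,(\theta_\ell*k*w).
\]
The second term of $Z$ is included so that its potential dominates the errors. Indeed, by \eqref{eq:k},
\begin{align}
(H-K_R)*(\chi Y)&+(K_R-K_\ell)*Z+g\notag\\
&=(H-K_\ell)*(\chi Y)+(K_R-K_\ell)*\big(\psi\,(k*Y)\big)+g\notag\\
&\ge\chi\,(\cL H*w)+\psi\,(\theta_R*k*w)-C'\vartheta\,\psi\,(k*w)\ \ge\ 0\label{eq:key}
\end{align}
everywhere, once $\vartheta$ is small.

As $\vartheta\to0$, the supremum of $|\theta_\ell*\chi-\chi|/(L^d\eta_L)$ tends to $0$. The second term of $g$ has integral at most $C\gamma L^d$. Hence, for small $\vartheta$,
\begin{equation}\label{eq:meang}
\int g\le w(Q_L)+C\eps L^d .
\end{equation}

\medskip\noindent\emph{Step 4: a periodic measure.}
A bar will denote the sum of all translates by $L\Z^d$. The growth of $w$ and $k*w$ and the decay of $\psi$ give $\nabla^j\bar g=O(L^{-j})$ for each $j$. Decomposing $\chi e^{-i\xi\cdot x}$ and $\psi e^{-i\xi\cdot x}$ into bumps of radius at least $L$, we obtain from \eqref{eq:bump} that
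\[
L^{-d}\left|\int e^{-i\xi\cdot x}\,dZ(x)\right|\le C'L^{-\beta}(1+L|\xi|)^{2d+2}.
\]
Thus the density $z$ of $\bar Z$ satisfies $|z|\le C'L^{-\beta}$, and
\begin{equation}\label{eq:z}
|z|\int(K_R-K_\ell)\le C'\vartheta^\beta\le\eps
\end{equation}
for small $\vartheta$. We now fix $\vartheta$. At a frequency $\xi\ne0$, the Fourier coefficient of $V_\ell^{\bar Z}$ is that of $\bar Z$ multiplied by $c|\xi|^{-\beta}\hat\theta_1(\ell\xi)$. Hence $\nabla^jV_\ell^{\bar Z}=O(L^{-j})$ as well. It follows that
\[
q:=\cL\big(\bar g+u-V_\ell^{\bar Z}\big)=O(L^{-\beta}).
\]
This function has mean zero, and \eqref{eq:meang} gives
\begin{equation}\label{eq:Vq}
V^q\ge\bar g+u-V_\ell^{\bar Z}-L^{-d}w(Q_L)-C\eps .
\end{equation}

Since $k*Y\ge-2\gamma$, for large $L$ there is a constant $\gamma\le c_0\le C\gamma$ such that
\[
\tau:=1+c_0+\bar Z+q\ \ge\ \overline{\chi X}
\]
and $\tau(Q_L)$ is an integer. The density $\varrho$ of $\tau$ lies between $1$ and $1+C\gamma$.

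\medskip\noindent\emph{Step 5: a periodic configuration.}
Let $X_0$ be the part of $X$ in $Q_{(1-\delta)L}$. Apply Lemma \ref{lem:round} to $\tau|_{Q_L}-X_0$, add $X_0$ back, and sum the translates. This gives a periodic configuration $X'\ge X_0$ of density $\varrho$.

For $b\le L$, Lemma \ref{lem:round} gives $|\phi_b*(X'-\tau)|\le C$, since only boundedly many cubes are involved. The same bound holds for $b>L$. Indeed, the error in $Q_L$ has mass zero, and by Poisson summation the function $\overline{\phi_b}$ minus its mean has derivatives of order $j$ bounded by $C_jL^{-j}$. Therefore $|V_R^{X'}-V_R^\tau|\le CR^{-s}\le C\eps$. Also $V_R^q=V^q+O(L^{-\beta})$. Using \eqref{eq:z} and \eqref{eq:Vq}, we find
\begin{equation}\label{eq:long}
V_R^{X'}\ge(K_R-K_\ell)*\bar Z+\bar g+u-L^{-d}w(Q_L)-C\eps .
\end{equation}

For the short range part, recall that $S_R\ge H-K_R\ge0$. On $Q_{(1-2\delta)L}$ we use $X'\ge X_0$ to obtain, for large $L$,
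\[
S_R*X'\ge(H-K_R)*\overline{\chi X}=(H-K_R)*\overline{\chi Y}+\int(H-K_R).
\]
On the rest of $Q_L$ we use Lemma \ref{lem:round} and $\tau\ge\overline{\chi Y}$. They give $S_R*X'\ge(H-K_R)*\overline{\chi Y}-A_0$, where $A_0$ depends only on $R$ and $t$. We take $A\ge A_0+\int S_R$ in Step 2. Since $\int(K-H)\le\eps$ and $(\varrho-1)\int S_R\le C\eps$, in both cases
\begin{equation}\label{eq:short}
S_R*(X'-\varrho)\ge(H-K_R)*\overline{\chi Y}-u-C\eps .
\end{equation}
Add \eqref{eq:long} and \eqref{eq:short}, and use the sum of the translates of \eqref{eq:key}. We conclude that
\[
V^{X'}\ge-L^{-d}w(Q_L)-C\eps
\]
everywhere. Hence $\kappa_{s,d}\le\kappa(X')\le L^{-d}w(Q_L)+C\eps$. As $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Clearly $\kappa_{s,d}<\infty$. To see that it is positive, take a smooth $f\ge0$ of integral $1$, supported in a ball of volume $\frac12$. If $X$ is periodic of density $1$, then $f*X$ vanishes on at least half of a period cell. On the other hand, $f*(X-1)=\cL f*(V^X+\kappa(X))$, where $V^X+\kappa(X)$ is nonnegative with mean $\kappa(X)$. Thus $\frac12\le\|\cL f\|_1\,\kappa(X)$.

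Let $\nu_m$ be an optimal configuration, and put $v_m:=U^{\nu_m}-M_m^s(E)$. Then $v_m\ge0$ on $E$, and by Lemma \ref{lem:chart},
\[
\int v_m\,d\mu=mW-M_m^s(E).
\]
Suppose that $m^{-p}\int v_m\,d\mu\to A<\infty$ along a subsequence, to which we restrict ourselves. We must show that $A\ge\kappa_{s,d}\int\rho^p\,d\mu$.

We first check that $\nu_m/m\to\mu$; compare \cite{rsv}. Let $\lambda$ be a weak$^*$ limit. For $f\in C_c(E^\circ)$ the potential $U^{f\mu}$ is continuous, and so $\int(U^\lambda-W)f\,d\mu=0$. Thus $U^\lambda=W$ on a dense subset of $E$. By lower semicontinuity $U^\lambda\le W$ on $E$, which forces $\lambda=\mu$. Consequently
\[
\lambda_m:=\nu_m-\frac{M_m^s(E)}{W}\,\mu
\]
satisfies $U^{\lambda_m}=v_m$ on $E$, and $T\lambda_m=o(m)$ uniformly near $0$ in \eqref{eq:param}.

Fix a compact set $G\subset\{x\in E^\circ:\rho(x)>0\}$ and numbers $\Lambda,\eps>0$. Define
\[
v_m^*(x):=m^{-p}\sup_{r>0}r^{-d}\int_{B(x,r)}v_m\,d\mu .
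\]
By (a) and the Vitali covering lemma, $\cH\{v_m^*>\Lambda\}\le C/\Lambda$. For $x\in G$, let $r_m=r_m(x)=(m\rho(x))^{-1/d}$ and
\[
F_m(x):=\frac{m^{-p}}{\rho(x)\,|B_L|\,r_m^d}\int_{B(x,Lr_m)}v_m\,d\mu .
\]
For fixed $L$, Fubini's theorem and the smoothness of $E^\circ$ and $\rho$ give $\limsup\int_GF_m\,d\mu\le A$.

Fix $x\in G$, and consider any subsequence on which $v_m^*(x)\le\Lambda$. Choose a chart as in Lemma \ref{lem:chart} with $\Phi(0)=x$. Take it so small that it is $2$-bi-Lipschitz and $\rho\ge\rho(x)/2$ on its image. Let $X_m$ be the configuration $\tilde\nu_m$ dilated by $1/r_m$, and let
\[
w_m(u):=r_m^s\,v_m(\Phi(r_mu)),
\]
extended by zero. Then $w_m(B_r)\le\Lambda'r^d$ for all $r$, where $\Lambda'$ depends only on $\Lambda$ and $G$. Testing \eqref{eq:param} for $\lambda_m$ against $f(\cdot/r_m)$ gives
\[
\int f\,dX_m-\int f\,du=\int w_m(u)\,r_m^\beta(P^tf_{r_m})(r_mu)\,du+o(1).
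\]
By \eqref{eq:symbol}, the measures $X_m$ are locally bounded, and the part of the last integral over $|u|>r$ is $O(r^{-\beta})$ uniformly in $m$. A further subsequence of $(X_m,w_m)$ therefore converges vaguely to a pair satisfying the hypotheses of Lemma \ref{lem:period}.

If $L\ge L_0(\Lambda',\eps)$, that lemma yields $\liminf F_m(x)\ge(\kappa_{s,d}-\eps)\rho(x)^p$ along this subsequence. Hence, for every $x\in G$,
\[
\liminf_{m\to\infty}\left(F_m(x)+\kappa_{s,d}\,\rho(x)^p\,\mathbf 1_{\{v_m^*(x)>\Lambda\}}\right)\ge(\kappa_{s,d}-\eps)\rho(x)^p .
\]
Fatou's lemma gives $A+C_G/\Lambda\ge(\kappa_{s,d}-\eps)\int_G\rho^p\,d\mu$. Let $\Lambda\to\infty$ and $\eps\to0$, and then let $G$ increase.
\end{proof}

For the upper bound we may assume that $\rho\in L^{1+p}(\cH)$. By the maximal theorem, there is a function $h\ge1$ in $L^{1+p}(\cH)$ such that
\[
\mu(B(x,r))\le h(x)\,r^d,\qquad x\in E,\ r>0.
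\]
If $\rho$ is bounded, we take $h$ constant. The maximal function plays the same role here as in Lieb's bound for Coulomb energies \cite{lieb1}. Define the local spacing of $n$ points by
\[
t_n(y):=\sup_{x\in E}\left\{(nh(x))^{-1/d}-\tfrac12|x-y|\right\},\qquad y\in E.
\]
This function is $\frac12$-Lipschitz, decreases with $n$, and satisfies $(nh)^{-1/d}\le t_n\le n^{-1/d}$. It is positive, since $h$ is integrable while $|\cdot-y|^{-d}$ is not.

\begin{lem}\label{lem:scale}
For $y\in E$ and $t=t_n(y)$, we have $n\,(S_{2t}*\mu)(y)\le Ct^{-s}$.
\end{lem}

\begin{proof}
If $\rho$ is bounded, the left side is at most $Cnt^\beta\le Ct^{-s}$. Suppose that $s\ge N-2$. Then $\beta<2$, because the case $d=N$, $s=N-2$ is excluded by (b) and (c): a Newtonian equilibrium measure is carried by the boundary.

Choose $x\in E$ with $(nh(x))^{-1/d}\ge(t+|x-y|)/2$. For $r\ge t$,
\begin{equation}\label{eq:growth}
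n\mu(B(y,r))\le nh(x)(r+|x-y|)^d\le(2r/t)^d .
\end{equation}
Let $D_t=K-(t^2+|\cdot|^2)^{-s/2}$. Then $S_{2t}\le CD_t$ and $D_t\le C\min(K,t^2|\cdot|^{-s-2})$. By \eqref{eq:bubble} in $\R^N$,
\[
D_t*\mu=\eta_t*(W-U^\mu)\qquad\text{on }E.
\]
Frostman's theorem \cite[p.~137]{lan} gives $W-U^\mu\ge0$ on $\R^N$. The values of $D_t*\mu$ on $E\cap B(y,t)$ are therefore comparable to each other. Averaging over this set and using \eqref{eq:growth}, we find
\[
n\,(D_t*\mu)(y)\le Cn\int\frac{t^2\,d\mu(z)}{(t+|y-z|)^{s+2}}\le Ct^{-s}\sum_{j\ge0}2^{j(\beta-2)}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:energy}
For distinct points $y_1,\dots,y_n\in E$, put $\cE=\sum_{i\ne j}K(y_i-y_j)$. There is a constant $C_0$, depending only on $E$, $s$ and $h$, such that
\[
\mathcal X:=\cE-n^2W+C_0n^{1+p}\ge0.
\]
Moreover, for $m\ge n$, $\Lambda\ge1$ and $0<\eps\le\frac12$,
\[
\sum_{j:\ t_m(y_j)^{-d}\ge m\Lambda}t_m(y_j)^{-s}\le C\eps^s\mathcal X+C\eps^{-d}m^{1+p}J(\Lambda),\qquad J(\Lambda):=\int_{\{h\ge2^{-d}\Lambda\}}h^{1+p}\,d\cH .
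\]
\end{lem}

\begin{proof}
Let $\cR$ be the part of $\cE$ coming from the pairs with $|y_i-y_j|\le t_n(y_j)/2$. We first show that
\begin{equation}\label{eq:count}
\sum_{j:\ t_m(y_j)^{-d}\ge m\Lambda}t_m(y_j)^{-s}\le\eps^s\cR+C\eps^{-d}m^{1+p}J(\Lambda).
\end{equation}
The points $y_j$ that have another point within distance $\eps t_m(y_j)$ contribute at most $\eps^s\cR$. For the other points in the sum, the balls $B(y_j,\eps t_m(y_j)/2)$ are disjoint. On such a ball, $mh\ge t_m^{-d}\ge(2t_m(y_j))^{-d}\geq 2^{-d}m\Lambda$. By (a), the integral of $(mh)^{1+p}$ over it is at least $c\,\eps^dt_m(y_j)^{-s}$. This proves \eqref{eq:count}.

Let $a(x,y)=\max(t_n(x),t_n(y))$. The kernel
\[
K_{a(x,y)}(x-y)=\int_0^\infty\phi_b(x-y)\,\mathbf 1_{\{b>t_n(x)\}}\mathbf 1_{\{b>t_n(y)\}}\,b^{-s-1}\,db
\]
is bounded, positive definite, and at most $K(x-y)$. The remainder $S_{a(x,y)}(x-y)$ vanishes unless $|x-y|\le a(x,y)$, and in that case $a(x,y)\le2t_n(y)$. Apply positive definiteness to $\sum_j\delta_{y_j}-n\mu$. Since $U^\mu=W$ on $E$, we obtain
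\[
\cE\ge n^2W+c\cR-\sum_j\left(K_{t_n(y_j)}(0)+2n\,(S_{2t_n(y_j)}*\mu)(y_j)\right).
\]
By Lemma \ref{lem:scale}, the sum is at most $C\sum_jt_n(y_j)^{-s}$. Use \eqref{eq:count} with $m=n$, $\Lambda=1$ and a small fixed $\eps$. This gives $\mathcal X\ge c\cR/2$ for a suitable $C_0$, and both assertions follow.
\end{proof}

\begin{lem}\label{lem:paste}
Let $X$ be a periodic configuration of density $1$. There is a constant $C_X$ with the following property. For every $\delta>0$ there is a relatively open set $G$, with $\overline G\subset E^\circ$ and $\mu(E\setminus G)<\delta$, such that for all large $m$ some configuration $\nu_m\subset E$ of at most $m+1$ points satisfies
\[
mW-U^{\nu_m}\le C_X\,t_m^{-s}\ \text{ on }E,\qquad mW-U^{\nu_m}\le(\kappa(X)+\delta)(m\rho)^p\ \text{ on }G.
\]
\end{lem}

\begin{proof}
Let $1<\Theta<2$. Near each point of $E^\circ$ where $\rho>0$, there is a smooth chart $\Phi$ that takes Lebesgue measure to $\mu$, and for which $\rho^{1/d}D\Phi$ changes lengths by factors strictly between $1/\Theta$ and $\Theta$. To construct it, start with a chart for which $\rho^{1/d}D\Phi$ is isometric at the point. Replace the first coordinate by the integral of the density of $\tilde\mu$ in that coordinate, and shrink the chart.

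By the Vitali covering theorem, we can choose finitely many such charts $\Phi_i$ with disjoint images, and smooth cutoffs $0\le\chi_i\le1$ with compact support in their domains, as follows. There is a relatively open $G$ with $\mu(E\setminus G)<\delta$ whose closure lies in the interior of $\bigcup_i\Phi_i(\{\chi_i=1\})$.

Let $X_m$ be the configuration $m^{-1/d}X$, and put
\[
\tau_m:=m\mu+\sum_i(\Phi_i)_*\big(\chi_i\,(X_m-m)\big)\ge0 .
\]
If $f$ is supported in a ball of radius $A$ and $|\nabla^jf|\le A^{-j}$ for $j\le d+1$, then
\begin{equation}\label{eq:poisson}
\left|\int f\,d(X-1)\right|\le C_X\min(1,A^{-1}).
\end{equation}
This is trivial for $A\le1$, and follows from Poisson summation for $A>1$. In particular, $\tau_m$ has mass $m+o(1)$. We claim that for large $m$,
\[
|\phi_b*(\tau_m-m\mu)(y)|\le C_X\qquad(y\in E,\ b>0),
\]
with $C_X$ independent of the charts. For $b$ below a small number $b_0$, at most one chart contributes. In the variable $m^{1/d}u$, the function $\chi_i(u)\phi_b(y-\Phi_i(u))$ then satisfies the conditions for \eqref{eq:poisson}, with $A$ comparable to $b(m\rho(y))^{1/d}$. The constants here do not depend on the chart once $b_0$ is small. For $b\ge b_0$, \eqref{eq:poisson} gives the uniform bound $o(1)$. This proves the claim.

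Add to $\tau_m$ a multiple of $\mu$ of mass less than $1$, so that the total mass becomes an integer. Keep the atoms at which $\chi_i=1$, and apply Lemma \ref{lem:round} to the rest. For the resulting configuration $\nu_m$, integration in $b$ gives
\begin{equation}\label{eq:local}
U^{\nu_m}(y)-mW\ge S_a*(\nu_m-m\mu)(y)-C_Xa^{-s}\qquad(y\in E,\ a>0).
\end{equation}
The choice $a=t_m(y)$ and Lemma \ref{lem:scale} prove the first inequality.

For $y\in G$, take $a=R(m\rho(y))^{-1/d}$ with $R$ fixed. Near $y$, the configuration $\nu_m$ contains $\Phi_i(X_m)$. Since $S_a$ is radially decreasing, \eqref{eq:split} and \eqref{eq:local} give, uniformly on $G$,
\[
\frac{U^{\nu_m}(y)-mW}{(m\rho(y))^p}\ge\Theta^{-s}\left(\int S_{R/\Theta}-\kappa(X)-\|V_{R/\Theta}^X\|_\infty\right)-\int S_R-C_XR^{-s}-o(1).
\]
The second inequality follows if we choose $R$ large, then $\Theta$ close to $1$, and then the charts.
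\end{proof}

It remains to turn these pointwise losses into their average with respect to $\mu$. We do so by adding a few Fekete points in the field of $\nu_m$. This is a weighted version of the comparison between polarization and energy in \cite[Lemma 4.1]{psw} and \cite{es}.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Fix $X$ and $\delta$ as in Lemma \ref{lem:paste}, and fix $0<\gamma<1$ and $\Lambda\ge1$. Write the total number of points as $m'=m+n+1$, where $n/m\to\gamma$. Let $y_1,\dots,y_n\in E$ minimize $\cE+2\sum_jU^{\nu_m}(y_j)$, and put $\sigma=\sum_j\delta_{y_j}$. Minimality in the variable $y_j$ shows that
\[
U^{\nu_m+\sigma}(y)\ge U^{\nu_m}(y_j)+\sum_{i\ne j}K(y_i-y_j),\qquad y\in E.
\]
Averaging over $j$ gives
\[
(m+n)W-M_{m'}^s(E)\le\frac1n\sum_j\big(mW-U^{\nu_m}(y_j)\big)-\frac{\mathcal X}n+C_0n^p .
\]
Consider the bounded, upper semicontinuous function
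\[
f:=(\kappa(X)+\delta)\,\rho^p\,\mathbf 1_{\overline G}+C_X\Lambda^p\,\mathbf 1_{E\setminus G}.
\]
If $t_m(y_j)^{-d}<m\Lambda$, then the $j$-th term of the sum is at most $m^pf(y_j)$, by Lemma \ref{lem:paste}. We bound the other terms by $C_Xt_m(y_j)^{-s}$ and apply Lemma \ref{lem:energy}, with $\eps$ small in terms of $C_X$. This yields
\[
0\le m'W-M_{m'}^s(E)\le W+\frac{m^p}n\int f\,d\sigma+C_X'\,\frac{m^{1+p}}n\,J(\Lambda)+C_0n^p-\frac{\mathcal X}{2n}.
\]
In particular $\mathcal X=O(n^{1+p})$, and hence $\cE/n^2\to W$. As is well known, this implies $\sigma/n\to\mu$, because every weak$^*$ limit has energy at most $W$. Since $\mathcal X\ge0$ and $m\le m'$, we obtain
\[
\limsup_{m'\to\infty}\frac{m'W-M_{m'}^s(E)}{(m')^p}\le(\kappa(X)+\delta)\int\rho^p\,d\mu+C_X\Lambda^p\delta+\frac{C_X'}\gamma J(\Lambda)+C_0\gamma^p .
\]
Let $\delta\to0$, then $\Lambda\to\infty$, and then $\gamma\to0$. Taking the infimum over $X$ completes the proof.
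\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:closed}]
Conditions (a) and (b) hold with $E^\circ=E$. By Lemma \ref{lem:chart}, $\mu$ has a smooth, hence bounded, density. Thus $E$ is admissible. If $s>N-2$, then $U^\mu\le W$ everywhere and $U^\mu$ is strictly subharmonic off $\supp\mu$, so $U^\mu<W$ there. Since $U^\mu=W$ on a dense subset of $E$, we get $\supp\mu=E$. In the transitive case, $\mu$ is invariant by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Identify $S^2$ with the complex projective line, and let $\mu$ be normalized area. If $P$ is a homogeneous polynomial of degree $m$ on $\C^2$, its modulus on unit vectors is a function on $S^2$ of the form $c\prod_j|x-x_j|$. Hence
\[
\log\Omega_m=\min\left\{-\int\log|P|\,d\mu:\ |P|\le1\right\}.
\]
For a function $f$ on $\C$, write $[f](z)=|f(z)|e^{-|z|^2/2}$, and let $dA$ be planar area. Put
\[
k(L):=\min\left\{-L^{-2}\int_{Q_L}\log[f]\,dA:\ f\text{ entire},\ [f]\le1\right\}.
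\]
The minimum exists by Montel's theorem and Fatou's lemma. Let $a_z$ be the unit vector in the direction of $(1,z/\sqrt m)$.

For an extremal $P$, averaging over $SU(2)$ gives $g\in SU(2)$ such that the mean of $-\log|P(ga_z)|$ over $Q_L$ is at most $\log\Omega_m$. Apply Montel's theorem and Fatou's lemma to $z\mapsto P(g(1,z/\sqrt m))$. We obtain $k(L)\le\liminf_m\log\Omega_m$ for every $L$. Convergence will therefore follow from
\begin{equation}\label{eq:logup}
\limsup_{m\to\infty}\log\Omega_m\le\liminf_{L\to\infty}k(L).
\end{equation}

We use the polynomials $\langle\cdot,a\rangle^m$ with $|a|=1$. At angular distance $\vartheta$ from $a$, their modulus is $\cos^m(\vartheta/2)\le e^{-m\vartheta^2/8}$. Sum them over a maximal $A/\sqrt m$-separated set, with $A$ a large absolute constant, and normalize. This gives a polynomial $P_0$ with $|P_0|\le1$ on $S^2$ and $|P_0|\ge c$ on that set. The Poisson--Jensen formula in a disk about each point of the set then yields
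\begin{equation}\label{eq:P0}
\int\log^2|P_0|\,d\mu\le C .
\end{equation}

Fix small $\eps,\delta>0$ and a large $L$, and let $f$ attain $k(L)$. Let $0\le\chi\le1$ equal $1$ on $Q_L$, vanish off $Q_{(1+\delta)L}$, and have Lipschitz constant $2/(\delta L)$. Define
\[
P_1:=\frac1\pi\int\langle\cdot,a_u\rangle^m\,\chi(u)f(u)e^{-|u|^2/2}\,dA(u).
\]
As $m\to\infty$, we have $|P_1(a_z)|\to[\tilde f](z)$ locally uniformly, where
\[
\tilde f(z)=\frac1\pi\int e^{z\bar u-|u|^2}\chi(u)f(u)\,dA(u).
\]
Without $\chi$, this integral reproduces $f$. Thus
\[
[\tilde f-\chi f](z)\le\frac1\pi\int e^{-|z-u|^2/2}|\chi(u)-\chi(z)|\,dA(u)\le\frac C{\delta L}.
\]

For large $m$, choose $g_i\in SU(2)$ so that the images of $Q_{(1+2\delta)L}$ under $z\mapsto g_ia_z$ are disjoint and omit a set of measure at most $\delta$. This can be done with square grids on small, nearly flat patches. Put $P=\sum_iP_1\circ g_i^{-1}$. At any point, the terms whose squares do not contain it contribute at most
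\[
2m\int_{\{\vartheta\ge\delta L/(2\sqrt m)\}}e^{-m\vartheta^2/8}\,d\mu\le\frac C{\delta L}.
\]
With $\eta=C/(\delta L)$, we therefore have $|P|\le1+\eta$ everywhere, and $|P|\ge[f]-\eta$ on the images of $Q_L$. These images omit a set of measure at most $6\delta$.

By Jensen's formula, the average of $\log|P+\eps e^{i\theta}P_0|$ over $\theta$ is $\log\max(|P|,\eps|P_0|)$. On the images of $Q_L$ this is at least $\log[f]-\log(1+\eta/(\eps|P_0|))$. Elsewhere it is at least $\log(\eps|P_0|)$. Choosing the best $\theta$ and using \eqref{eq:P0}, we get
\[
\log\Omega_m\le k(L)+\eta+\eps+\int\log\left(1+\frac\eta{\eps|P_0|}\right)d\mu+6\delta\log\frac1\eps+C\sqrt\delta+o(1).
\]
By \eqref{eq:P0}, the integral tends to $0$ with $\eta/\eps$, uniformly in $m$. Letting $m\to\infty$, $L\to\infty$, $\delta\to0$ and $\eps\to0$, in this order, proves \eqref{eq:logup}.

For the upper estimate of $\Omega$, let $f$ be the Weierstrass sigma function of the hexagonal lattice of covolume $\pi$. Then $[f]$ is periodic. Let $u$ be $\log[f]$ minus its mean. By the theorem of Baernstein quoted in Section 2, $u$ is largest at the center $c$ of a lattice triangle. We have
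\[
u(z)+u(z-c)+u(z+c)=u(i\sqrt3\,z),
\]
since both sides are periodic with mean zero and have the same Laplacian. Letting $z\to0$ gives $u(c)=\frac14\log3$. Hence $\limsup_L k(L)\le\frac14\log3$, and $\Omega\le3^{1/4}$.

For the lower estimate, let $|P|\le1$ have zeros $x_j$, and put $v=-\log|P|\ge0$ and $\varphi(x)=\frac14\min_j|x-x_j|^2$. On the sphere, $\Delta(\frac14|x-x_j|^2)=x\cdot x_j\le1$, so $\Delta\varphi\le1$ in the sense of distributions. Also, $\Delta v$ is the measure $2\pi(m\mu-\sum_j\delta_{x_j})$. Since $\varphi$ is smooth near each $x_j$ and vanishes at $x_j$,
\[
4\pi\int v\,d\mu\ge\langle\Delta\varphi,v\rangle=\langle\Delta v,\varphi\rangle=\frac{\pi m}2\int\min_j|x-x_j|^2\,d\mu .
\]
The moment theorem of Fejes T\'oth, in its asymptotic form on surfaces \cite{gru}, states that the last integral is at least $\big(\frac5{18\sqrt3}+o(1)\big)\frac{4\pi}m$. Therefore $\log\Omega\ge5\pi/(36\sqrt3)$.
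\end{proof}

\end{document}
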